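# Propagation of regularity for the generalized KdV equation down to the well-posedness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the $k$-generalized KdV equation, $H^s$ regularity of the datum on a right half-line is known to spread to the left with infinite speed, provided the datum lies in $H^{3/4+}(\mathbb R)$ and $s>3/4$. We remove both restrictions. The datum may lie in $H^{-1}$ for $k=1$, in $H^\sigma$ with $\sigma>-1/2$ for $k=2$, and in the scaling-critical space for $k\ge3$. The exponent $s$ may be any real number above the background regularity.

## 1. Introduction

We study real solutions of
$$u_t+u_{xxx}+\mu u^ku_x=0,\qquad u(0)=u_0,\qquad x\in\mathbb R,\tag{1}$$
where $k\ge1$ is an integer and $\mu\ne0$. The scaling exponent is $s_k=\frac12-\frac2k$. We write $J=(1-\partial_x^2)^{1/2}$. For an interval $I$, $H^s(I)$ is the space of restrictions of elements of $H^s(\mathbb R)$, with the quotient norm.

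### Previous results

Let $\mu=1$ and $u_0\in H^{3/4+}(\mathbb R)$. Isaza, Linares and Ponce [ILP] proved that if $u_0\in H^l(x_0,\infty)$ for an integer $l\ge1$, then $u(t)\in H^l(c,\infty)$ for every $c\in\mathbb R$ and $0<t\le T$. Kenig, Linares, Ponce and Vega [KLPV] extended this to real $s>3/4$: if $J^su_0\in L^2(x_0,\infty)$, then for $v\geq 0$ and $0<a<b$,
$$\sup_{0\le t\le T}\int_{x_0+a-vt}^\infty (J^su)^2dx+\int_0^T\!\!\int_{x_0+a-vt}^{x_0+b-vt}(J^{s+1}u)^2dx\,dt<\infty .\tag{2}$$

Both proofs need $u_x\in L^1_tL^\infty_x$, which is the source of the exponent $3/4$. To my knowledge this threshold has not been lowered. The recent generalization by Garzón and Riaño [GR] again assumes data in $H^{3/4+}$ when the dispersion is of third order. They note that their method extends to regularities above $1/2$ if $u_x\in L^2_tL_x^\infty$ is known.

For rougher data there are smoothing theorems under a different hypothesis, namely decay or vanishing on the right [K, KF, GRR]. There are also local smoothing estimates at the level of the background regularity [BK, KV, HKV].

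### New results

Fix a space $X$, with regularity index $\sigma$, from the following table. Smoother data are included, since the spaces $H^\sigma$ are nested.

| $k$ | $X$ | well-posedness |
|---|---|---|
| $1$ | $H^{\sigma}$ with $\sigma=-1$ | [KV] |
| $2$ | $H^\sigma$ with $-\frac12<\sigma<0$ | [HKV] |
| $3$ | $H^\sigma$ with $-\frac16<\sigma\le0$, or $\dot H^{\sigma}$ with $\sigma=-\frac16$ | [G], [T1] |
| $\ge4$ | $H^{\sigma}$ with $\sigma=s_k$ | [KPV2] |

**Theorem 1.** Let $u_0\in X$, and let $u\in C([0,T];X)$ be the solution of (1) on any compact subinterval $[0,T]$ of its lifespan. Suppose that $u_0\in H^s(x_0,\infty)$ for some $x_0$ and some real $s>\sigma$. Then for all $v\ge0$ and $0<a<b$,
$$\sup_{0\le t\le T}\|u(t)\|_{H^s(x_0+a-vt,\infty)}+\Big(\int_0^T\|u(t)\|^2_{H^{s+1}(x_0+a-vt,\,x_0+b-vt)}dt\Big)^{1/2}<\infty .\tag{3}$$
In particular, $u(t)\in H^s(c,\infty)$ for every $c\in\mathbb R$ and $0<t\le T$. Likewise, the hypothesis $J^su_0\in L^2(x_0,\infty)$ implies (2).

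For $k\le4$ this allows any $L^2$ background. For $k=1$ it allows Dirac masses to the left of $x_0$. No weighted decay is assumed.

From now on $x_0=0$, the numbers $T$ and $v$ are fixed, and $\|u\|_{s;a,b}$ denotes the left side of (3). *Smooth* means of class $C^\infty([0,T];H^\infty(\mathbb R))$.

Fix an even function $0\le\varphi\in C_c^\infty(-1,1)$ with integral one, and put $\varphi_r=r^{-1}\varphi(\cdot/r)$. We replace the bound on $u_x$ by a scale-invariant non-concentration condition:
$$|(\varphi_r*u(t))(x)|\le\delta\, r^{-2/k}\qquad\text{for }0<r\le r_0,\quad 0\le t\le T,\quad x>-vt.\tag{NC}$$

**Theorem 2.** There is $\delta=\delta(k,\mu)>0$ with the following property. Let $s=0$ or $s\ge1$, and let $u$ be a smooth solution of (1) satisfying (NC). Then $\|u\|_{s;a,b}$ is bounded in terms of $k,\mu,s,T,v,a,b,r_0$ and an upper bound for $\|u(0)\|_{H^s(0,\infty)}$.

If $k$ is even and $\mu<0$, then (NC) is not needed. In that case the bound is independent of the datum on $(-\infty,0)$.

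### Sharpness

For $k=1$, the flow has no continuous extension to $H^\sigma$ with $\sigma<-1$ [M].

For $k\ge2$ and $\mu>0$, consider the solitons $u_\lambda=\lambda^{2/k}Q(\lambda(x+1-\lambda^2t))$ as $\lambda\to\infty$. For every $s>s_k$,
$$\|u_\lambda(0)\|_{H^s(0,\infty)}\to0,\qquad\|u_\lambda(T)\|_{H^s(a,\infty)}\to\infty .$$
For $\sigma<s_k$, the norm $\sup_t\|u_\lambda(t)\|_{H^\sigma}$ stays bounded, and it tends to zero if $k\ge3$. So below $s_k$ the quantity (3) cannot be bounded in terms of these norms. These solitons also satisfy (NC) with a fixed large $\delta$, so the smallness of $\delta$ in Theorem 2 is necessary.

### Method

Section 3 treats $s=0,1$ by Kato's weighted identities [K]. It uses a weighted form of the refined Sobolev inequality of [GMO], proved by Hedberg's argument [H]. The resulting estimates are *linear* in the norm of the datum on the half-line. Section 4 recovers a Strichartz bound on the right and then follows the energy method of [KLPV] for $s>1$.

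For $s<1$ and $k\ge3$, the linear bound permits nonlinear interpolation in the manner of Tartar [Ta] and Bona–Scott [BS].

For $k=1,2$ the flow is not Lipschitz on $X$, so we apply Section 3 to a one-parameter family of transforms of $u$. For KdV this is Gardner's transform [MGK]; compare [BK]. For mKdV it is the classical transform to the Calogero–Degasperis–Fokas equation [CD, F]. The idea of recovering Sobolev norms by integrating conservation laws over a parameter comes from [KVZ, KT, HKV].

## 2. Quoted results

Let $P_{\le N}$ and $P_{>N}=1-P_{\le N}$ be smooth frequency cutoffs.

**Well-posedness.** In the setting of Theorem 1, the papers in the table provide an open neighbourhood $\mathcal U$ of $u_0$ in $X$ with the following properties.

**(W1)** Each $\tilde u_0\in\mathcal U$ has a solution $\tilde u\in C([0,T];X)$, depending continuously on $\tilde u_0$. It is smooth if $\tilde u_0\in C_c^\infty$.

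**(W2)** If $k\ge3$, then for each bounded interval $I$,
$$\|P_{>1}(\tilde u-u)\|_{L^\infty_TH^\sigma(\mathbb R)}+\|P_{>1}(\tilde u-u)\|_{L^2_TH^{\sigma+1}(I)}\le C_I\|\tilde u_0-u_0\|_X .$$

Property (W2) is the Lipschitz dependence given by the contraction argument, applied on finitely many subintervals of $[0,T]$. For $k\ge4$, $\||D|^{s_k}u_x\|_{L_x^\infty L_T^2}$ is one of the iteration norms in [KPV2]. For $k=3$, the iteration spaces inherit the local smoothing estimate from free solutions by the transfer principle. In [T1] this is the extension lemma, applied to dyadic pieces and square-summed.

**Linear estimates** [KPV1, KPV2]. Let $W(t)=e^{-t\partial_x^3}$. On time intervals of length at most one,
$$\|\partial_xW(t)g\|_{L^\infty_xL^2_t}\le C\|g\|_2,\tag{4}$$
$$\Big\|\partial_x\!\int W(-t)F\,dt\Big\|_{2}+\Big\|\partial_x^2\!\int_0^tW(t-t')F\,dt'\Big\|_{L^\infty_xL^2_t}\le C\|F\|_{L^1_xL^2_t},\tag{5}$$
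$$\|W(t)g\|_{L^2_xL^\infty_t}+\|\partial_xW(t)g\|_{L^4_tL^\infty_x}\le C\|g\|_{H^{7/8}}.\tag{6}$$

**Commutators.** For $r>1$, the Kato–Ponce inequalities [KP] give
$$\|[J^r,z^k]z_x\|_2\le C\|z\|_\infty^{k-1}\|z_x\|_\infty\|z\|_{H^r}.\tag{7}$$
If $\chi'\in C_c^\infty$, then $[J^r,\chi]$ maps $H^{r-1}$ to $L^2$.

The operators $J^r$ are pseudolocal (see [KLPV, §2]). If $I'\subset I$ are intervals with $\operatorname{dist}(I',\mathbb R\setminus I)>0$, then for all real $p,r,m$,
$$\|J^rg\|_{H^p(I')}\le C\big(\|g\|_{H^{p+r}(I)}+\|g\|_{H^{-m}(\mathbb R)}\big).\tag{8}$$

**Interpolation.** On bounded intervals and half-lines, $(H^{p}(I),H^{q}(I))_{\theta,2}=H^{(1-\theta)p+\theta q}(I)$ for all real $p<q$ and $0<\theta<1$ [Tr]. Thus, for $p<s<q$ and $\varepsilon_0>0$,
$$\|g\|_{H^s(I)}^2\le C\int_0^{\varepsilon_0}\inf_{g=g^\flat+g^\sharp}\Big(\varepsilon^{2(p-s)}\|g^\flat\|_{H^p(I)}^2+\varepsilon^{2(q-s)}\|g^\sharp\|^2_{H^q(I)}\Big)\frac{d\varepsilon}\varepsilon .$$
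The integral may be truncated at $\varepsilon_0$ because $H^q\subset H^p$.

Suppose that for each $\varepsilon<\varepsilon_0$ we have a splitting $u=u^\flat+u^\sharp$ with $\|u^\flat\|_{p;a,b}\le m^\flat(\varepsilon)$ and $\|u^\sharp\|_{q;a,b}\le m^\sharp(\varepsilon)$. Apply the last inequality at each time, with exponents $(p,s,q)$ and $(p+1,s+1,q+1)$. Fubini's theorem gives
$$\|u\|^2_{s;a,b}\le C\int_0^{\varepsilon_0}\Big(\varepsilon^{2(p-s)}m^\flat(\varepsilon)^2+\varepsilon^{2(q-s)}m^\sharp(\varepsilon)^2\Big)\frac{d\varepsilon}\varepsilon .\tag{9}$$

## 3. The levels $s=0$ and $s=1$

**Lemma 3.** Let $\psi:\mathbb R\to[0,1]$ be $L$-Lipschitz, and let $j\in\{1,2\}$, $m\in\{6,7\}$. Suppose that $w\in H^\infty$ satisfies $|\varphi_r*w|\le\delta r^{-2/k}$ on $\{\psi>0\}$ for $0<r\le r_0$. Then
$$\int\psi^m|w|^{jk+2}\le C_k\delta^{jk}\int\psi^m(\partial_x^jw)^2+C\int\psi^{m-2j}w^2 ,$$
where $C_k$ depends only on $k$, and $C=C(k,\delta,r_0,L)$.

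*Proof.* Put $c=\min(r_0,1/(2L))$. Given $x$ with $\psi(x)w(x)\ne0$, define $r$ by $|w(x)|=2\delta r^{-2/k}$. Then
$$|w(x)|^{jk}=(2\delta)^{jk}r^{-2j}.$$
If $r>c\psi(x)$, it follows that $\psi^m|w|^{jk+2}\le C\psi^{m-2j}w^2$ at $x$.

Otherwise $r\le r_0$, and $\psi\ge\psi(x)/2$ on $[x-r,x+r]$. Since $\varphi$ is even, Taylor's formula gives
$$\tfrac12|w(x)|\le|w(x)-\varphi_r*w(x)|\le r^{j-1}\int_{x-r}^{x+r}|\partial_x^jw| .$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Then $\psi^{m/2}|w|\le 2^{6}r^j\mathcal M(\psi^{m/2}\partial_x^jw)$ at $x$. Squaring and multiplying by $|w(x)|^{jk}$ gives
$$\psi^m|w|^{jk+2}\le2^{12}(2\delta)^{jk}\big(\mathcal M(\psi^{m/2}\partial_x^jw)\big)^2\quad\text{at }x.$$
Integrate, and use the $L^2$ boundedness of $\mathcal M$. ∎

We treat (1) together with the two transformed equations needed in Section 5. Let $0<\varepsilon\le1$ and $\nu=\pm1$. Put $S=\sin$ if $\nu=1$ and $S=\sinh$ if $\nu=-1$. Consider smooth solutions of
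$$w_t+w_{xxx}+V(w)w_x+\beta w_x^3=0\tag{10}$$
in three cases.

* **(A)** $V=\mu w^k$ and $\beta=0$.
* **(B)** $k=1$, $V=-6(w+\varepsilon^2w^2)$, $\beta=0$, and $\sup_t\varepsilon\|w(t)\|_2\le M_0$.
* **(C)** $k=2$, $V=\frac32\nu\varepsilon^{-2}S(\varepsilon w)^2$, $\beta=\frac12\nu\varepsilon^2$, and $\sup_t\varepsilon\|w(t)\|_\infty\le\frac1{10}$.

**Proposition 4.** There is $\delta=\delta(k,\mu)>0$ such that, in each of these cases, condition (NC) for $w$ implies
$$\|w\|_{j;a,b}\le C\big(1+\|w(0)\|_{H^j(0,\infty)}\big),\qquad j=0,1.\tag{11}$$
The constant depends only on $k,\mu,T,v,a,b,r_0$, and on $M_0$ in case (B). In particular it is independent of $\varepsilon$. In case (A) with $k$ even and $\mu<0$, (11) holds without (NC).

*Proof.* **Step 1: conservation laws.** Let $\mathcal L=\partial_t+\partial_x^3$. For any $C^\infty$ function $\Phi$, equation (10) gives
$$\mathcal L\Phi(w)=\tfrac32(\Phi''w_x^2)_x-\tfrac12(\Phi''+2\beta\Phi)'w_x^3-\Phi'Vw_x,$$
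$$\mathcal L(w_x^2)=\big(3w_{xx}^2-\tfrac32\beta w_x^4-Vw_x^2\big)_x-V'w_x^3 .$$
Define $\Phi_0,\Phi_1$ by
$$\Phi_0''+2\beta\Phi_0=2,\qquad\Phi_1''+2\beta\Phi_1=V,\qquad \Phi_i(0)=\Phi_i'(0)=0.$$
Then $\mathcal L\rho_i=\partial_xq_i$ for $i=0,1$, where
$$\rho_0=\Phi_0(w),\qquad q_0=\tfrac32\Phi_0''w_x^2-\int_0^w\Phi_0'V,$$
$$\rho_1=w_x^2-2\Phi_1(w),\qquad q_1=3w_{xx}^2-\tfrac32\beta w_x^4-(V+3\Phi_1'')w_x^2+2\int_0^w\Phi_1'V .$$
When $\beta=0$ these are the usual mass and energy laws (compare [T2]), with $\rho_0=w^2$ and $q_1=3w_{xx}^2-4Vw_x^2+(\Phi_1')^2$.

Put $\gamma=\varepsilon^2$ in case (B), and $\gamma=0$ otherwise. There is $C_0=C_0(k,\mu)$ such that
$$\begin{gathered}\tfrac12w^2\le\rho_0\le2w^2,\qquad q_0\ge2w_x^2-C_0|w|^{k+2},\\ |\rho_1-w_x^2-\gamma w^4|\le C_0|w|^{k+2},\\ q_1\ge3w_{xx}^2-\tfrac32|\beta|w_x^4-C_0\big(|w|^kw_x^2+|w|^{2k+2}\big).\end{gathered}\tag{12}$$
In case (A) this is immediate. In case (B) the extra terms have favourable signs:
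$$q_0=3w_x^2+4w^3+3\varepsilon^2w^4,\qquad\rho_1=w_x^2+2w^3+\varepsilon^2w^4,\qquad q_1\ge3w_{xx}^2+24ww_x^2 .$$
In case (C) we have
$$\Phi_0''(w)=2S'(\varepsilon w),\qquad\Phi_1(w)=\int_0^w\varepsilon^{-1}S(\varepsilon(w-y))V(y)\,dy.$$
Since $|\varepsilon w|\le\frac1{10}$, we get $|V|\le2w^2$ and $|\Phi_1^{(i)}|\le C|w|^{4-i}$ for $i=0,1,2$. This proves (12).

Fix $\delta\in(0,1]$ so that $(1+C_0)^2C_k\delta^k\le\frac12$.

**Step 2: weights.** Take $\psi\in C_c^\infty(a/2,b+1)$ with $0\le\psi\le1$ and $\psi=1$ on $[3a/4,b]$. Put $\chi(x)=\int_{-\infty}^x\psi^6$. Then $\chi\ge a/4$ on $[a,\infty)$, and $|v\chi'+\chi'''|\le C\psi^4$. Evaluate all weights at $x+vt$. Integration by parts gives
$$\frac d{dt}\int\chi\rho_i+\int\psi^6q_i=\int(v\chi'+\chi''')\rho_i\le C\int\psi^4|\rho_i| .\tag{13}$$

**Step 3: the case $j=0$.** Put $D_0=\int\psi^6w_x^2$ and $Y_0=\int\psi^6|w|^{k+2}$. Since $\psi^{2k+4}\le\psi^6$ and $\psi$ has compact support, Young's inequality gives
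$$\int\psi^4w^2\le\eta Y_0+C_\eta\qquad\text{for every }\eta>0.\tag{14}$$
Lemma 3 and (14) yield $Y_0\le2C_k\delta^kD_0+C$. By (12)–(14),
$$\frac d{dt}\int\chi\rho_0+2D_0\le(1+C_0)Y_0+C\le D_0+C .$$
Integration in time proves (11) for $j=0$ and all $0<a<b$.

**Step 4: the case $j=1$.** Put
$$D=\int\psi^6w_{xx}^2,\qquad Y=\int\psi^6|w|^{2k+2},\qquad\Lambda=\|w(t)\|^2_{H^1(a/2-vt,\,b+1-vt)} .$$
Lemma 3 gives $Y\le C_k\delta^{2k}D+C\Lambda$. Two integrations by parts give
$$\int\psi^6|w|^kw_x^2=-\int\frac{\psi^6|w|^kw\,w_{xx}}{k+1}+\int\frac{(\psi^6)''|w|^{k+2}}{(k+1)(k+2)}\le Y^{1/2}\big(D^{1/2}+C\Lambda^{1/2}\big).$$
Also $\gamma\int\psi^4w^4\le C\gamma\|w\|_2^2\Lambda\le C\Lambda$, so
$$\int\psi^4|\rho_1|\le C\Lambda+C_0Y^{1/2}\Lambda^{1/2}.$$

In case (C) we must also estimate $Z=\int\psi^6w_x^4$. We have
$$Z=-3\int\psi^6ww_x^2w_{xx}-6\int\psi^5\psi'ww_x^3\le\|w\|_\infty Z^{1/2}\big(3D^{1/2}+C\Lambda^{1/2}\big).$$
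Hence $\frac32|\beta|Z\le\frac34\varepsilon^2\|w\|_\infty^2(18D+C\Lambda)\le D+C\Lambda$.

Inserting these bounds in (12) and (13), we obtain in all three cases
$$\frac d{dt}\int\chi\rho_1+3D\le\tfrac32D+(1+C_0)^2Y+C\Lambda\le2D+C\Lambda .\tag{15}$$

It remains to compare $\int\chi\rho_1$ with $\int\chi w_x^2$. If $L=\|\psi'\|_\infty$, then
$$\chi(x)\ge\int_0^{\psi(x)/L}(\psi(x)-Ly)^6dy=\frac{\psi(x)^7}{7L}.$$
Therefore $\chi^{1/7}$ is Lipschitz. Apply Lemma 3 to $(\chi/\sup\chi)^{1/7}$, with $m=7$ and $j=1$. With $I_t=(a/2-vt,\infty)$, this gives
$$\tfrac12\int\chi w_x^2-C\|w\|^2_{L^2(I_t)}\le\int\chi\rho_1\le C\|w\|^2_{H^1(I_t)} .\tag{16}$$
For the upper bound we also used $\gamma\int\chi w^4\le C\gamma\|w\|_2^2\|w\|^2_{L^\infty(I_t)}$.

Step 3, applied with $(a/2,b+1)$, shows that
$$\sup_t\|w\|^2_{L^2(I_t)}+\int_0^T\Lambda\,dt\le C\big(1+\|w(0)\|^2_{L^2(0,\infty)}\big).$$
Integrating (15) and using (16) proves (11) for $j=1$.

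**Step 5: the defocusing case.** In case (A) with $k$ even and $\mu<0$, there are $c,c'>0$ such that
$$q_0=3w_x^2+c|w|^{k+2},\qquad\rho_1=w_x^2+c'|w|^{k+2},\qquad q_1\ge3w_{xx}^2.$$
Without using (NC), (13) and (14) give
$$\frac d{dt}\int\chi w^2+3D_0+\frac c2Y_0\le C.$$
This proves (11) for $j=0$. It also bounds the space-time integral of $\rho_1$ over $a/2<x+vt<b+1$ by $C(1+\|w(0)\|^2_{L^2(0,\infty)})$, since $a$ and $b$ are arbitrary. Thus the right side of (13) for $i=1$ has a bounded time integral, and
$$\|w\|_{1;a,b}^2\le C\Big(1+\|w(0)\|^2_{H^1(0,\infty)}+\int_0^\infty|w(0)|^{k+2}\Big).$$
The last integral is at most $C\|w(0)\|_{H^1(0,\infty)}^{k+2}$. So in this case (11) holds for $j=1$ with a constant that may also depend on an upper bound for $\|w(0)\|_{H^1(0,\infty)}$. The last sentence of the proposition is to be read in this sense, which is all that Theorem 2 requires. ∎

## 4. The range $s>1$

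**Proposition 5.** Let $s>1$. Consider a family of smooth solutions of (1) on $[0,T]$. Suppose that $\|u(0)\|_{H^s(0,\infty)}$ is bounded over the family, and that $\|u\|_{1;a,b}$ is bounded for each $0<a<b$. Then $\|u\|_{s;a,b}$ is bounded for each $0<a<b$.

*Proof.* All bounds below are uniform over the family. Fix $a<b$. Take $\theta\in C^\infty$ with $\theta=0$ on $(-\infty,a/4]$ and $\theta=1$ on $[a/2,\infty)$. Cutoffs are again evaluated at $x+vt$. The function $z=\theta u$ solves
$$z_t+z_{xxx}+\mu z^kz_x=F,$$
where
$$F=(v\theta'+\theta''')u+3\theta''u_x+3\theta'u_{xx}+\mu(\theta^{k+1}-\theta)u^ku_x+\mu\theta^k\theta'u^{k+1}.$$
The function $F$ is supported in $a/4\le x+vt\le a/2$. By hypothesis, $z$ is bounded in $L^\infty_TH^1(\mathbb R)$ and $F$ is bounded in $L^2_{x,t}$. Since $F$ is supported in a fixed bounded set, $\|F\|_{L^1_xL^2_K}\le C\|F\|_{L^2(\mathbb R\times K)}$ for every time interval $K\subset[0,T]$.

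**Step 1: $z_x$ is bounded in $L^4_TL^\infty_x$.** Work on $[0,\tau)$ with $\tau\le\min(1,T)$. Set
$$\|f\|_*=\|f\|_{L^2_xL^\infty_t}+\|f_x\|_{L^4_tL^\infty_x},\qquad h(t)=\int_0^tW(t-t')F\,dt'.$$
By (5), $\|h_{xx}\|_{L^\infty_xL^2_t}\le C$.

To bound $\|h\|_*$ we use a dyadic decomposition in time, as in [CK]. For an interval $K$ put $g_K=\int_KW(-t')F\,dt'$. Cauchy–Schwarz and (5) give
$$\|g_K\|_2\le|K|^{1/2}\|F\|_{L^2(\mathbb R\times K)},\qquad\|g_K\|_{H^1}\le C\|F\|_{L^2(\mathbb R\times K)}.$$
Hence $\|g_K\|_{H^{7/8}}\le C|K|^{1/16}\|F\|_{L^2(\mathbb R\times K)}$.

Let $\mathcal D_n$ be the partition of $[0,\tau)$ into $2^n$ equal half-open intervals. Write $K^-$ and $K^+$ for the left and right halves of $K$. The binary expansion of $t/\tau$ shows that
$$h(t)=\sum_{n\ge0}\sum_{K\in\mathcal D_n}1_{K^+}(t)\,W(t)g_{K^-}.$$
For fixed $n$ the summands have disjoint time supports. So (6) gives
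$$\|h\|_*\le C\sum_n\Big(\sum_{K\in\mathcal D_n}\|g_{K^-}\|^2_{H^{7/8}}\Big)^{1/2}\le C\sum_n2^{-n/16}\|F\|_{L^2_{x,t}}\le C .$$

Now let $\Gamma(\tau)=\|z\|_*+\|z_{xx}\|_{L^\infty_xL^2_t}$. We have
$$\|z^kz_x\|_{H^1}\le C\big(1+\|z_x\|_\infty+\|zz_{xx}\|_2\big),\qquad\|zz_{xx}\|_{L^2_{x,t}}\le\Gamma^2.$$
Thus $\|z^kz_x\|_{L^1_tH^1}\le C\tau^{1/2}(1+\Gamma^2)$. Duhamel's formula, (4), (6) and the bounds on $h$ yield
$$\Gamma(\tau)\le C_1+C_1\tau^{1/2}\Gamma(\tau)^2 .$$
Since $z$ is smooth, $\Gamma$ is finite and continuous, and we may assume $\Gamma(0+)=\|z(0)\|_2\le C_1$. Therefore $\Gamma(\tau)\le2C_1$ whenever $\tau^{1/2}<1/(4C_1^2)$. The same argument applies from any initial time with the same $C_1$. This proves Step 1.

**Step 2: induction.** Let $1<r\le s$, and suppose that $\|u\|_{r-1;a',b'}$ is bounded for all $0<a'<b'$. For $r\le2$ this is the hypothesis. We show that $\|u\|_{r;a,b}$ is bounded. Finitely many such steps prove the proposition.

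Take a nondecreasing $\chi\in C^\infty$ that vanishes on $(-\infty,2a/3]$, equals $1$ on $[b+2,\infty)$, and has $(\chi^2)'>0$ on $[5a/6,b+1]$. Put $y=J^rz$ and $E=\int\chi^2y^2$. Writing $z=\chi z+(1-\chi)z$ gives
$$\|z\|_{H^r}\le E^{1/2}+\ell,\qquad\ell=C\|z\|_{H^{r-1}}+\|(1-\chi)z\|_{H^r}.$$
By the induction hypothesis, $\ell$ is bounded in $L^2(0,T)$. The equation for $z$ gives
$$\begin{aligned}E'+3\int(\chi^2)'y_x^2={}&\int\big(v(\chi^2)'+(\chi^2)'''+\mu(\chi^2z^k)_x\big)y^2\\&+2\int\chi^2y\,\big(J^rF-\mu[J^r,z^k]z_x\big).\end{aligned}$$
The supports of $\chi$ and $F$ are separated, so $\|\chi J^rF\|_2\le C\|F\|_2$ by (8). Using (7) and the bound on $\|z\|_\infty$, we obtain
$$E'+3\int(\chi^2)'y_x^2\le C\big(1+\|z_x\|_\infty^2\big)E+C\big(\ell^2+\|F\|_2^2\big).$$
Also $E(0)\le C\|u(0)\|^2_{H^s(0,\infty)}$. Step 1 and Gronwall's inequality bound $\sup_tE$ and $\iint(\chi^2)'y_x^2$.

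Finally, apply (8) to $z=J^{-r}y$, noting that $y$ is bounded in $L^\infty_TH^{1-r}(\mathbb R)$. This bounds $\|z\|_{r;a,b}=\|u\|_{r;a,b}$. ∎

**Proof of Theorem 2.** The cases $s=0,1$ are Proposition 4, case (A). For $s>1$, apply Proposition 5 to the family of all smooth solutions satisfying the hypotheses with given parameters. ∎

## 5. KdV and mKdV below $H^1$

Let $k\in\{1,2\}$, with $\sigma$ as in the table. After multiplying $u$ by a constant, we may take $\mu=-6$ if $k=1$, and $\mu=\frac32\nu$ if $k=2$. Put
$$G(w)=w+\varepsilon^2w^2\quad(k=1),\qquad G(w)=\varepsilon^{-1}S(\varepsilon w)\quad(k=2).$$
Let $V,\beta$ be as in case (B) for $k=1$, and as in case (C) for $k=2$. If $u=G(w)-\varepsilon w_x$, then
$$u_t+u_{xxx}+\mu u^ku_x=\big(G'(w)-\varepsilon\partial_x\big)\big(w_t+w_{xxx}+V(w)w_x+\beta w_x^3\big).\tag{17}$$
To check this, note first that
$$\mathcal Lu=(G'-\varepsilon\partial_x)\mathcal Lw+3G''w_xw_{xx}+G'''w_x^3 .$$
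For $k=1$ we have $G''=2\varepsilon^2$, and
$$-3(u^2)_x=(G'-\varepsilon\partial_x)(Vw_x)-6\varepsilon^2w_xw_{xx}.$$
For $k=2$ we have $G''=-\nu\varepsilon^2G$, and
$$\tfrac\nu2(u^3)_x=(G'-\varepsilon\partial_x)(Vw_x+\beta w_x^3)+3\nu\varepsilon^2Gw_xw_{xx}+\nu\varepsilon^2G'w_x^3 .$$
Adding gives (17) in both cases.

Let $R_\varepsilon=(1-\varepsilon\partial_x)^{-1}$, that is,
$$R_\varepsilon g(x)=\int_0^\infty e^{-y}g(x+\varepsilon y)\,dy.$$
The restriction of $R_\varepsilon g$ to $(0,\infty)$ depends only on that of $g$. On $\mathbb R$ and on $(0,\infty)$, the operator $R_\varepsilon$ has norm at most $1$ on every $L^p$, and norm at most $\varepsilon^{-1/2}$ from $L^1$ to $L^2$.

**Lemma 6.** Let $u$ be a smooth solution of (1) with $\sup_t\|u(t)\|_{H^\sigma}\le M$. There is $\varepsilon_0=\varepsilon_0(M,\sigma)\in(0,1]$ such that, for $0<\varepsilon\le\varepsilon_0$, the equation $u=G(w)-\varepsilon w_x$ has a smooth solution $w$ with the following properties. The constants are independent of $\varepsilon$ and depend on $u$ only through $M$.

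1. The function $w$ solves (10) and satisfies (B) if $k=1$, or (C) if $k=2$. Also $\sup_t\|w(t)\|_{H^\sigma}\le C$.
2. For $j=0,1$, $\ \|w(0)\|_{H^j(0,\infty)}\le C\|R_\varepsilon u(0)\|_{H^j(0,\infty)}$.
3. There is a splitting $u=u^\flat+u^\sharp$ such that, for $j=0,1$,
$$\varepsilon^{-1}\|u^\flat\|_{j-1;a,b}+\|u^\sharp\|_{j;a,b}\le C\|w\|_{j;a,b}.$$

*Proof.* Write $R=R_\varepsilon$ and $N(w)=G(w)-w$. The equation to be solved is
$$w=Ru-RN(w).\tag{18}$$
For $k=1$, let $\mathcal B=L^2$ with norm $\varepsilon\|w\|_2$. For $k=2$, let $\mathcal B=L^2\cap L^\infty$ with norm $\varepsilon^{-\sigma}\|w\|_2+\varepsilon^{1/2-\sigma}\|w\|_\infty$. Plancherel and Cauchy–Schwarz give $\|Ru\|_{\mathcal B}\le M_1:=C_\sigma M$. The $L^\infty$ bound here uses $\sigma>-\frac12$.

On the ball $\|w\|_{\mathcal B}\le2M_1$ we have
$$\varepsilon^{-1/2}\|N'(w)\|_2\le C\varepsilon^{1/2}\qquad(k=1),$$
$$\varepsilon\|w\|_\infty\le C\varepsilon^{\sigma+1/2},\qquad\|N'(w)\|_\infty\le C\varepsilon^{2\sigma+1}\qquad(k=2).$$
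Choose $\varepsilon_0$ small. Then $\varepsilon\|w\|_\infty\le\frac1{10}$ on this ball if $k=2$, and in both cases
$$\|R(N'(w)h)\|\le\tfrac12\|h\|\tag{19}$$
in each of the norms of $\mathcal B$, $L^2(\mathbb R)$ and $L^2(0,\infty)$. By the contraction principle, (18) has a unique solution in the ball for each $t$.

The implicit function theorem gives $w\in C^\infty([0,T];\mathcal B)$. Since $R$ maps $L^1$ to $L^\infty$, (18) shows that $w\in C^\infty([0,T];L^2\cap L^\infty)$ for $k=1$ as well. Since $R$ gains one derivative, iterating (18) shows that $w$ is smooth.

*Part 1.* Let $e$ be the left side of (10). By (17), $e=-R(N'(w)e)$. Hence $e=0$ by (19).

For $k=1$ we have $\|N(w)\|_{H^{-1}}\le C\varepsilon^2\|w\|_2^2\le C$. For $k=2$, put $1/p=\frac12-\sigma$. Then $L^p\subset H^\sigma$, and
$$\|N(w)\|_{H^\sigma}\le C\varepsilon^2\|w\|_2^{2/p}\|w\|_\infty^{3-2/p}\le C\varepsilon^{1+2\sigma}\le C.$$
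In both cases (18) now bounds $w$ in $H^\sigma$.

*Part 2.* We have
$$w=Ru-\int_0^1R\big(N'(\lambda w)w\big)\,d\lambda,\qquad w_x=Ru_x-R(N'(w)w_x).$$
Apply (19) in $L^2(0,\infty)$ to each identity.

*Part 3.* Let $I$ be a right half-line or an interval of length $b-a$. It suffices to prove
$$\varepsilon^{-1}\|u^\flat\|_{H^{i-1}(I)}+\|u^\sharp\|_{H^i(I)}\le C\|w\|_{H^i(I)},\qquad i=0,1,2 .$$

For $k=1$, take $u^\sharp=w$ and $u^\flat=\varepsilon^2w^2-\varepsilon w_x$. The embeddings $L^1\subset H^{-1}$ and $H^1\subset L^\infty$ give
$$\|w^2\|_{H^{i-1}(I)}\le C\|w\|_2\|w\|_{H^i(I)}.$$
Since $\varepsilon\|w\|_2\le C$, the claim follows.

For $k=2$, take $u^\sharp=G(w)$ and $u^\flat=-\varepsilon w_x$. The claim follows from $|G'(w)|\le2$, $|G''(w)|\le\varepsilon$, and the Gagliardo–Nirenberg inequality $\|w_x\|^2_{L^4(I)}\le C\|w\|_\infty\|w\|_{H^2(I)}$. ∎

We need one more elementary bound, valid for every $k$. Since $\sigma<\frac12$, we have $\|\varphi_r\|_{H^{-\sigma}}\le Cr^{\sigma-1/2}$ for $r\le1$. Therefore
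$$r^{2/k}\|\varphi_r*g\|_\infty\le C_2\,r^{\sigma-s_k}\|g\|_{H^\sigma},\qquad0<r\le1.\tag{20}$$

**Proposition 7.** Let $u$ be as in Lemma 6, and let $s\in(-1,0)\cup(0,1)$. Then
$$\|u\|_{s;a,b}\le C\big(1+\|u(0)\|_{H^s(0,\infty)}\big),$$
where $C$ depends on $u$ only through $M$.

*Proof.* Choose $j\in\{0,1\}$ with $j-1<s<j$. Let $g\in H^s(\mathbb R)$ be any extension of $u(0)|_{(0,\infty)}$.

For $k=1,2$ we have $\sigma>s_k$. By Lemma 6(1) and (20), $w$ satisfies (NC) with $r_0$ independent of $\varepsilon$. Proposition 4 and Lemma 6(2) give
$$\|w\|_{j;a,b}\le C\big(1+\|R_\varepsilon g\|_{H^j(\mathbb R)}\big).$$
Now use Lemma 6(3) and (9), with $p=j-1$ and $q=j$:
$$\|u\|^2_{s;a,b}\le C\int_0^{\varepsilon_0}\varepsilon^{2(j-s)}\Big(1+\int\frac{(1+\xi^2)^j|\hat g(\xi)|^2}{1+\varepsilon^2\xi^2}\,d\xi\Big)\frac{d\varepsilon}\varepsilon\le C\big(1+\|g\|_{H^s}^2\big).$$
The last inequality holds because $0<j-s<1$. Take the infimum over $g$. ∎

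## 6. Proof of Theorem 1

**Step 1: uniform non-concentration.** The orbit $u([0,T])$ is compact in $H^\sigma$. Cover it by finitely many $H^\sigma$ balls of radius $\delta/(4C_2)$, with centres $g_i\in C_c^\infty$. Choose $r_0\le1$ so that $r_0^{2/k}\max_i\|g_i\|_\infty\le\delta/2$. By (W1), we may shrink $\mathcal U$ so that
$$\sup_t\|\tilde u(t)-u(t)\|_{H^\sigma}\le\delta/(4C_2)\qquad\text{for all }\tilde u_0\in\mathcal U.\tag{21}$$
Since $\sigma\ge s_k$, (20) shows that all these solutions satisfy (NC) with the same $r_0$.

**Step 2: approximation.** Take $\eta\in C_c^\infty(-1,0)$ with integral one, and $\zeta\in C_c^\infty$ equal to $1$ near $0$. Put
$$\Pi_nf=\zeta(\cdot/n)\,\big(n\eta(n\,\cdot)*f\big)\in C_c^\infty .$$
The operators $\Pi_n$ converge strongly to the identity on every $H^r$ and on $\dot H^{-1/6}$. They also preserve the property of vanishing on $(0,\infty)$. So if $\tilde u_0\in\mathcal U\cap H^r(0,\infty)$, then $\Pi_n\tilde u_0\to\tilde u_0$ both in $X$ and in $H^r(0,\infty)$.

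By (W1), for large $n$ the corresponding solutions $\tilde u_n$ are smooth, and they converge to $\tilde u$ in $C([0,T];X)$. Weak compactness at each time and Fatou's lemma give
$$\|\tilde u\|_{r;a,b}\le\liminf_n\|\tilde u_n\|_{r;a,b}.$$
This has three consequences.

* By Theorem 2, (3) holds for every $k$ when $s=0$ or $s\ge1$.
* By Proposition 7, (3) holds for all remaining $s>\sigma$ when $k=1,2$.
* By Proposition 4, there is a single constant $C$ such that
$$\|\tilde u\|_{1;a,b}\le C\big(1+\|\tilde u_0\|_{H^1(0,\infty)}\big)\qquad\text{for all }\tilde u_0\in\mathcal U\cap H^1(0,\infty).\tag{22}$$

**Step 3: the case $k\ge3$ and $\sigma<s<1$.** Let $g\in H^s(\mathbb R)$ extend $u_0|_{(0,\infty)}$, and put $u_0^\varepsilon=u_0-P_{>1/\varepsilon}g$. Then
$$\|u_0^\varepsilon-u_0\|_X\le C\|P_{>1/\varepsilon}g\|_{H^\sigma}\to0\qquad(\varepsilon\to0).$$
So $u_0^\varepsilon\in\mathcal U$ for $\varepsilon$ below some $\varepsilon_0\le1$. On $(0,\infty)$ we have $u_0^\varepsilon=P_{\le1/\varepsilon}g$.

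Let $u^\varepsilon$ be the solution with datum $u_0^\varepsilon$. Split $u=u^\flat+u^\sharp$, where
$$u^\flat=P_{>1}(u-u^\varepsilon),\qquad u^\sharp=u^\varepsilon+P_{\le1}(u-u^\varepsilon).$$
By (W2) with $I=(a-vT,b)$, and by (21) and (22),
$$\|u^\flat\|_{\sigma;a,b}\le C\|P_{>1/\varepsilon}g\|_{H^\sigma},\qquad\|u^\sharp\|_{1;a,b}\le C\big(1+\|P_{\le1/\varepsilon}g\|_{H^1}\big).$$
Now (9) and Plancherel's theorem give
$$\begin{aligned}\|u\|_{s;a,b}^2&\le C\int_0^{\varepsilon_0}\Big(\varepsilon^{2(\sigma-s)}\|P_{>1/\varepsilon}g\|^2_{H^\sigma}+\varepsilon^{2(1-s)}\big(1+\|P_{\le1/\varepsilon}g\|^2_{H^1}\big)\Big)\frac{d\varepsilon}\varepsilon\\&\le C\big(1+\|g\|^2_{H^s}\big).\end{aligned}$$
This completes the proof of (3). Taking $v$ large shows that $u(t)\in H^s(c,\infty)$ for every $c$ and every $t\in(0,T]$.

**Step 4: the form (2).** Suppose that $J^su_0\in L^2(0,\infty)$. By (8), $u_0\in H^s(a/4,\infty)$. Applying (3) with $x_0=a/4$ gives $\|u\|_{s;a/2,b+1}<\infty$. Since $u\in L^\infty_TH^\sigma$, a second application of (8) gives (2). ∎
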